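\documentclass[12pt,UKenglish]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath,enumitem,hyperref}
\usepackage[UKenglish]{babel}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cprod}{\mathbin{\square}}

\title[Colour switches in tori]{Colour Switches and a Counterexample to Solt\'esz's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Solt\'esz conjectured that every $2$-edge-colouring of a Cartesian product of even cycles, the longest of length $2a\ge4$, has a path between antipodal vertices with at most $a-1$ colour switches. He proved this for two cycles. We show that it fails for three, and that products of sufficiently many cycles can force $\Omega(a^{21/20})$ switches. Our approach uses moving walls and height functions on the monochromatic components. We also prove that the conjecture does hold for colourings without unresolved squares.
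\end{abstract}

\maketitle

\section{Introduction}

Solt\'esz's conjecture predicts how often a path between opposite vertices of an edge-coloured torus can be forced to change colour. By a \emph{torus} we mean a Cartesian product $T=C_{2a_1}\cprod\cdots\cprod C_{2a_k}$ on the vertex set $\Z_{2a_1}\times\dots\times\Z_{2a_k}$, where $C_2$ is a single edge. Its antipodal involution is
\[
\tau(x)=x+(a_1,\dots,a_k),
\]
and a path is \emph{antipodal} if it joins some $x$ to $\tau(x)$. A \emph{colouring} makes each edge red or blue, and no symmetry is assumed. A \emph{colour switch} of a path is a pair of consecutive edges of different colours. Let $d(T)$ be the least integer such that every colouring of $T$ has an antipodal path with at most $d(T)$ switches. We write $T^N$ for the Cartesian product of $N$ copies of $T$.

Colouring the edges of a longest factor alternately shows that $d(T)\ge\max_i a_i-1$. The conjecture says that nothing worse can happen.

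\begin{conjecture}[Solt\'esz~\cite{Soltesz}]\label{conj}
If $T=C_{2a_1}\cprod\cdots\cprod C_{2a_k}$ and $a=\max_i a_i\ge2$, then $d(T)=a-1$.
\end{conjecture}

Solt\'esz~\cite{Soltesz} proved Conjecture~\ref{conj} for $k=2$. For $a=2$ the torus is a hypercube $Q_n$, and the statement is the one-switch conjecture of Feder and Subi~\cite{FederSubi}, which strengthens Norine's conjecture~\cite{Norine} on antipodal colourings. Later work has concentrated on this case. After the linear bounds of Leader and Long~\cite{LeaderLong}, Dvo\v r\'ak~\cite{Dvorak} and Kirchweger, Peitl, Subercaseaux and Szeider~\cite{KPSS}, Hollom~\cite{Hollom} showed that $d(Q_n)\le(\frac\pi2+o(1))\sqrt n$. D\v zavoronok~\cite{Dzavoronok} proved Norine's conjecture for colourings with few unresolved squares by a topological argument. Wu and Yang~\cite{WuYang} then proved it in full, and Djaljapayan~\cite{Djaljapayan} shortened their proof. To our knowledge, no lower bound above $a-1$ was known for any torus with $a\ge2$.

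\subsection*{Preliminaries}
A \emph{component} of a coloured connected graph $G$ is a connected component of its red or its blue spanning subgraph, single vertices included. Each vertex $v$ has a label $\kappa(v)=(R(v),B(v))$, formed by the red and the blue component containing it. The \emph{component graph} $\Gamma$ of~\cite{Soltesz} is the connected bipartite graph whose vertices are the components and whose edges are these labels. The least number of switches on a path from $u$ to $v$ is the least distance in $\Gamma$ between a component containing $u$ and one containing $v$. A \emph{height function} is an integer-valued function on the components that changes by exactly one along each edge of $\Gamma$.

A \emph{square} of a torus is a $4$-cycle spanned by edges in two different factors. Following~\cite{Dzavoronok}, we call it \emph{unresolved} if neither pair of its opposite vertices lies in a common component.

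A \emph{wall system} on a graph $G$ is a sequence of edge sets $E_t\subseteq E(G)$ with $E_t\cap E_{t+1}=\varnothing$ for all $t$. We think of $E_t$ as the edges that are closed at time $t$. A \emph{trajectory} is a sequence $x_0,x_1,\dots$ in which $x_{t-1}$ and $x_t$ are joined by a path in $G-E_t$, possibly of length zero.

The parameter $d$ is \emph{monotone}: it does not decrease when a factor is lengthened or a new factor is added. Indeed, the larger torus maps to the smaller one by contracting edges, and the map can be chosen to commute with $\tau$. Pull a colouring back, making the contracted edges red. An antipodal path then projects to an antipodal walk with no more switches.

\subsection*{Our contribution}
We disprove Conjecture~\ref{conj}. A complementary result uses the idea of D\v zavoronok~\cite{Dzavoronok} that the labels $\kappa(v)$ give rise to maps into a circle, that the fundamental group restricts such maps, and that only unresolved squares escape this restriction. On a torus, this idea tells us where a counterexample cannot lie.

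\begin{theorem}\label{thm:resolved}
Let $T=C_{2a_1}\cprod\cdots\cprod C_{2a_k}$ and $a=\max_i a_i$. Every colouring of $T$ without unresolved squares has an antipodal path with at most $a-1$ switches.
\end{theorem}

The reason is that the fundamental group of $\Gamma$ is then both free and abelian. So, up to homotopy, all maps from $\Gamma$ to a circle are multiples of a single one.

Our counterexample, by contrast, is a colouring whose components support several circle-valued maps. On the universal cover such a map unwraps to a height function, whose change between antipodal vertices is a lower bound for the number of switches. Four height functions suffice in the first dimension left open by Solt\'esz.

\begin{theorem}\label{thm:three}
If $a$ is a positive multiple of $600$, then
\[
d(C_{2a}^3)>\frac{301}{300}\,a-4 .
\]
In particular, Conjecture~\ref{conj} fails for $C_{2400}\cprod C_{2400}\cprod C_{2400}$.
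\end{theorem}

By monotonicity, the conjecture fails for $C_{2a}^k$ whenever $k\ge3$ and $a$ exceeds an absolute constant. This also gives a negative answer to Solt\'esz's question~\cite{Soltesz} whether, when all automorphisms are allowed in place of $\tau$, the worst case for a product of cycles equals the worst case for one of its factors.

One might still hope for a bound of the form $d(T)\le Ca$. This is false as well.

\begin{theorem}\label{thm:superlinear}
There is a constant $c>0$ such that for every $a\ge2$ there is $k$ with
\[
d(C_{2a}^k)\ge c\,a^{21/20}.
\]
\end{theorem}

The proof has three steps. We reduce the problem to finding a wall system that delays every trajectory. Next we construct circle-valued maps, in homotopy classes given by the rows of a Hadamard matrix, that have the same gradient wherever they have the same value. This tangency finally allows one wall system to slow down progress in all these directions at once.

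Several ingredients are borrowed. Colourings by levels appear in~\cite{Soltesz,Hollom}. The Hadamard estimate is the standard lower bound of discrepancy theory~\cite{Spencer}, and the shifted boxes are in the spirit of Hochbaum and Maass~\cite{HochbaumMaass}. The tangency construction was suggested by lamination in convex integration~\cite{Muller}, and it uses an inequality of Glaeser~\cite{Glaeser}. The only result that we quote without proof, apart from textbook facts, is Lemma~\ref{lem:soltesz}, and it is needed only for Theorem~\ref{thm:resolved}.

\section{Colour switches without unresolved squares}

In this section we prove Theorem~\ref{thm:resolved}. We begin with the main theorem of Solt\'esz's paper.

\begin{lemma}[Solt\'esz~\cite{Soltesz}]\label{lem:soltesz}
Let $G$ be a finite connected coloured graph, let $\varphi$ be an automorphism of the uncoloured graph, and let $s\ge0$ be an integer. If every cycle of the component graph has length less than $2s+3$, then some vertex $u$ is joined to $\varphi(u)$ by a path with at most $s$ switches.
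\end{lemma}

The next proposition adapts the labelling argument of~\cite{Dzavoronok} to a complex that need not be simply connected.

\begin{proposition}\label{prop:unicyclic}
Under the assumptions of Theorem~\ref{thm:resolved}, the graph $\Gamma$ has at most one cycle, and such a cycle has length at most $2a$.
\end{proposition}

\begin{proof}
Let $X$ be the complex obtained from $T$ by filling its squares. It is the $2$-skeleton of a product of circles and intervals. Hence $\pi_1(X)$ is abelian and is generated by cycles parallel to the factors, each of length at most $2a$.

Regard $\Gamma$ as a metric graph with unit edges. Send each vertex $v$ of $T$ to the midpoint $f(v)$ of the edge $\kappa(v)$. If an edge $uv$ lies in the component $K$, send it to the path of length one from $f(u)$ through $K$ to $f(v)$.

The boundary of a square is sent to a closed path of length four. The graph $\Gamma$ is simple and bipartite, so this path is contractible unless it traverses a $4$-cycle. In that case the labels of the square are, in cyclic order,
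\[
(R,B),\quad(R,B'),\quad(R',B'),\quad(R',B),
\]
with $R\ne R'$ and $B\ne B'$, and the square is unresolved. Thus $f$ extends to a continuous map $X\to\Gamma$.

Any two vertices of a component $K$ are joined by a path in $K$. The image of this path stays in the tree formed by the half-edges at $K$. Concatenating such paths, we obtain every loop of $\Gamma$ up to homotopy. So $\pi_1(\Gamma)$ is a quotient of $\pi_1(X)$. Being free and abelian, it is trivial or infinite cyclic, and $\Gamma$ has at most one cycle. If the cycle exists, then some generating cycle of $X$ has a non-contractible image. This image has length at most $2a$ and covers the cycle of $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:resolved}]
By Proposition~\ref{prop:unicyclic}, we may apply Lemma~\ref{lem:soltesz} with $\varphi=\tau$ and $s=a-1$.
\end{proof}

\section{Colour switches in three-dimensional tori}\label{sec:three}

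We now prove Theorem~\ref{thm:three}. One coordinate will serve as time. In the other two we construct fronts that travel in the four diagonal directions, slightly more slowly than the alternating colouring would allow.

For $x\in\Z^2$ put $p(x)=x_1+x_2$. For $S\subseteq\Z^2$, let $\partial S$ be the set of grid edges with exactly one end in $S$, and let $N[S]$ consist of $S$ and its neighbours. An edge $\{x,x+e_l\}$ is \emph{regular at time $t$} if $x_l\equiv t\pmod 2$. No edge is regular at two consecutive times. If $i\equiv j\equiv t\pmod 2$, then every boundary edge of the quadrant
\[
Q(i,j)=\{x\in\Z^2:x_1\le i,\ x_2\le j\}
\]
is regular at time $t$.

The basic piece is a moving quadrant whose corner is delayed once. For $\theta\in\{2,9\}$ put $v_\theta=(\theta+1,\theta+1)$ and
\[
Y_r^\theta=
\begin{cases}
Q(r,r)&\text{if }0\le r\le\theta,\\
Q(r,r)\setminus\{v_\theta\}&\text{if }r=\theta+1,\\
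Q(r,r-2)\cup Q(r-2,r)\cup\{v_\theta\}&\text{if }r=\theta+2,\\
Q(r,r-2)\cup Q(r-2,r)&\text{if }\theta+3\le r\le25.
\end{cases}
\]
From $N[Q(i,j)]=Q(i+1,j)\cup Q(i,j+1)$ we get
\begin{equation}\label{eq:Y}
N[Y_r^\theta]\subseteq Y_{r+1}^\theta\quad(r<25),
\qquad Q(r-2,r-2)\subseteq Y_r^\theta\subseteq Q(r,r).
\end{equation}
For $j\in\Z$, let $\theta(j)=2$ if $\dist(j,24\Z)\ge6$, and $\theta(j)=9$ otherwise. For $n\in\Z$ and $0\le r\le25$, define
\[
S_{25n+r}=\bigcup_{j\equiv n\ (\mathrm{mod}\ 2)}\bigl(u_{n,j}+Y_r^{\theta(j)}\bigr),
\qquad u_{n,j}=(24n+j,\,24n-j).
\]
The two definitions of $S_{25(n+1)}$ agree, because $u_{n,j}+(25,23)=u_{n+1,j+1}$ and $u_{n,j}+(23,25)=u_{n+1,j-1}$.

\begin{lemma}\label{lem:front}
Let $t=25n+r$ with $0\le r\le25$. Then the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $N[S_t]\subseteq S_{t+1}$.
\item $\{x:p(x)\le48n+2r-5\}\subseteq S_t\subseteq\{x:p(x)\le48n+2r\}$.
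\item $S_t+(24,-24)=S_t$ and $S_{t+50}=S_t+(48,48)$.
\item If $e\in\partial S_t$ is not regular at time $t$, then there is $j$ such that $r\in\{\theta(j)+1,\theta(j)+2\}$ and $e$ is incident with $u_{n,j}+v_{\theta(j)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) and the second inclusion in (b) follow from~\eqref{eq:Y}, and (c) is immediate from the definition. If $p(x)\le48n+2r-5$, then the interval
\[
[\,x_1-24n-r+2,\ 24n+r-2-x_2\,]
\]
contains two consecutive integers, and hence some $j\equiv n\pmod2$. For this $j$ we have $x\in u_{n,j}+Q(r-2,r-2)\subseteq S_t$, which completes (b).

For (d), note that $e$ lies in the boundary of one of the sets $u_{n,j}+Y_r^{\theta(j)}$. This set is a union of quadrants whose corners have both coordinates congruent to $n+r\equiv t\pmod2$, except that for $r\in\{\theta(j)+1,\theta(j)+2\}$ the single vertex $u_{n,j}+v_{\theta(j)}$ is removed or added. Only edges at that vertex can fail to be regular.
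\end{proof}

For $\varepsilon\in\{\pm1\}^2$, let $\rho_\varepsilon$ be the involution of $\Z^2$ that replaces $x_l$ by $1-x_l$ whenever $\varepsilon_l=-1$. It preserves regularity. The \emph{fronts at time $t$} are the sets
\[
\rho_\varepsilon\bigl(S_t+(48i,0)\bigr),\qquad \varepsilon\in\{\pm1\}^2,\ i\in\Z,
\]
and we let $E_t$ be the union of their boundaries. By Lemma~\ref{lem:front}(c), the family of fronts is invariant under $48\Z^2$, and $E_{t+50}=E_t$. The family is also invariant under each $\rho_\varepsilon$. The delay times $2$ and $9$ were chosen so that each delay takes place away from all other fronts.

\begin{lemma}\label{lem:wall}
The sequence $(E_t)_{t\in\Z}$ is a wall system on $\Z^2$.
\end{lemma}

\begin{proof}
Suppose that $e\in E_t\cap E_{t'}$ with $|t-t'|=1$. We may assume that $e$ is not regular at time $t$ and, by symmetry, that $e\in\partial S_t$. Take $n$, $j$ and $\theta=\theta(j)$ from Lemma~\ref{lem:front}(d). Then $e$ is incident with $v=u_{n,j}+v_\theta$, whose coordinates satisfy
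\[
v_1+v_2=48n+2\theta+2,\qquad v_1-v_2=2j,
\]
and $t'=25n+r'$ with $\theta\le r'\le\theta+3$.

Let $e$ lie in the boundary of $\rho_\varepsilon(S_{t'}+(48i,0))$. By Lemma~\ref{lem:front}(b), both ends of an edge of $\partial S_{t'}$ have $p-48n\in[2r'-5,2r'+1]$. Therefore
\[
p(\rho_\varepsilon v)\in48(n+i)+I_\theta,\qquad\text{where } I_\theta=[2\theta-5,\,2\theta+7].
\]
Here $I_2=[-1,11]$ and $I_9=[13,25]$. We distinguish three cases.

If $\varepsilon=(1,1)$, then $p(v)=48n+2\theta+2$ forces $i=0$. So $e\in\partial S_t\cap\partial S_{t'}$, contrary to Lemma~\ref{lem:front}(a).

If $\varepsilon=(-1,-1)$, then $p(\rho_\varepsilon v)\equiv-2\theta\pmod{48}$. But $-4\notin I_2+48\Z$ and $-18\notin I_9+48\Z$.

Otherwise $p(\rho_\varepsilon v)=1\pm2j$. Modulo $48$, this lies in $[13,37]$ if $\theta=2$, and in $[-9,11]$ if $\theta=9$. In both cases it lies outside $I_\theta+48\Z$.
\end{proof}

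\begin{proof}[Proof of Theorem~\ref{thm:three}]
Identify the two colours with the residues modulo $2$, and colour the grid $\Z^2\times\Z$ as follows. Each edge between the layers $t-1$ and $t$ gets colour $t$. The copy in layer $t$ of an edge $e$ of $\Z^2$ gets colour $t$ if $e\notin E_t$, and colour $t+1$ otherwise. The colouring has periods $48$, $48$ and $50$, all of which divide $2a$. It therefore descends to $C_{2a}^3$.

Every component $K$ of the coloured grid lies in two consecutive layers $t-1$ and $t$ and has colour $t$. We call $t$ its \emph{time}. If $K$ uses a copy of $e$ in layer $t$, then $e\notin E_t$. If it uses a copy in layer $t-1$, then $e\in E_{t-1}$, and again $e\notin E_t$ by Lemma~\ref{lem:wall}. Thus the projection of $K$ to $\Z^2$ is connected in $\Z^2-E_t$, and it crosses no front at time $t$.

Let $\nu_t(x)$ be the least $i$ with $x\in S_t+(48i,0)$. It exists by Lemma~\ref{lem:front}(b). For a component $K$ with time $t$, put
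\[
h_\varepsilon(K)=t+2\nu_t(\rho_\varepsilon x),\qquad (x,z)\in K.
\]
By the previous paragraph, this does not depend on the chosen vertex $(x,z)$. Lemma~\ref{lem:front}(a) and (b) give $S_t\subseteq S_{t+1}\subseteq S_t+(48,0)$, so $\nu_t-\nu_{t+1}\in\{0,1\}$. The two components containing a vertex have consecutive times. Hence each $h_\varepsilon$ is a height function.

We next estimate these functions. Write $t=25n+r$ with $0\le r<25$, and put $F=48n+2r$, so that $0\le F-48t/25<2$. By Lemma~\ref{lem:front}(b),
\[
p(x)-F\le48\nu_t(x)\le p(x)-F+52 .
\]
Consequently,
\begin{equation}\label{eq:height}
-\frac{2}{24}\le h_\varepsilon(K)-\frac{23}{25}\,t-\frac{p(\rho_\varepsilon x)}{24}\le\frac{52}{24}.
\end{equation}

Now lift an antipodal path of $C_{2a}^3$ to the grid. Its ends differ by $a(b_1,b_2,b_3)$, where $b_1,b_2,b_3$ are odd. Reversing the path if necessary, assume that $b_3\ge1$, and let $\varepsilon_l$ be the sign of $b_l$ for $l=1,2$. From the first component used by the path to the last, the time increases by at least $a-1$. From the first vertex to the last, $p(\rho_\varepsilon x)$ increases by at least $2a$. Each switch changes $h_\varepsilon$ by one, so by~\eqref{eq:height} the number of switches is at least
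\[
\frac{23}{25}(a-1)+\frac{a}{12}-\frac94>\frac{301}{300}\,a-4 .
\]
For $a=1200$ the right-hand side equals $1200$, whereas the conjectured value is $1199$.
\end{proof}

\section{Colour switches in high-dimensional tori}

It remains to prove Theorem~\ref{thm:superlinear}. In Section~\ref{sec:three}, time was measured by one cycle. Our first lemma shows that any coloured torus can play this role, so that a single wall system can be used repeatedly.

\begin{lemma}\label{lem:clock}
Let $T$ be a torus and $D$ a positive integer. Suppose that $T$ has a wall system $(E_t)_{t\ge1}$ in which no trajectory satisfies $x_D=\tau(x_0)$. Then $d(T^N)\ge D$ for some $N$.
\end{lemma}

\begin{proof}
We show by induction on $s\le D$ that some power of $T$ has a colouring in which every antipodal path has at least $s$ switches. The case $s=0$ is trivial. Let $G$ be such a coloured power for some $s<D$, and let $\Gamma$ be its component graph. For components $K,K'$ of $G$, put $t_K(K')=1+\dist_\Gamma(K,K')$.

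Let $G'$ be the Cartesian product of $G$ with one copy $T_K$ of $T$ for every component $K$. Edges in the directions of $G$ keep their colours. Consider an edge in the direction of $T_K$, which projects to an edge $e$ of $T_K$ and to a vertex $v$ of $G$. Since $\Gamma$ is bipartite, $t_K$ takes two consecutive values $t$ and $t+1$ on the two components containing $v$. Give the edge the colour of the first of these components if $e\notin E_t$, and the colour of the second otherwise. As $E_t\cap E_{t+1}=\varnothing$, in both cases
\begin{equation}\label{eq:clock}
\text{the edge has the colour of a component $K'\ni v$ only if } e\notin E_{t_K(K')}.
\end{equation}

Suppose that $G'$ has an antipodal path with $s'\le s$ switches. Split it into $s'+1$ monochromatic segments. The $i$th segment projects into a component $K_i$ of $G$ of its own colour, and $K_1,\dots,K_{s'+1}$ is a walk in $\Gamma$. Its two ends contain antipodal vertices of $G$, so they are at distance at least $s$. Hence $s'=s$, the walk is a shortest path, and $t_{K_1}(K_i)=i$ for every $i$.

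By~\eqref{eq:clock}, the projection of the $i$th segment to $T_{K_1}$ avoids $E_i$. The ends of the segments therefore project to a trajectory with $x_{s+1}=\tau(x_0)$. Standing still until time $D$ gives a contradiction.
\end{proof}

From now on, $m\ge256$ is a power of $4$, and
\[
a=2^{14}m^{10},\qquad b=4m^5,\qquad L=m^3,\qquad M=2m,\qquad \mu=\frac1{4m^8}.
\]
Let $H$ be a Hadamard matrix of order $m$, and let $\eta_1,\dots,\eta_M\in\{\pm1\}^m$ be its rows and their negatives. If all coordinates of $v\in\Z^m$ are odd, then $\|Hv\|_2^2=m\|v\|_2^2\ge m^2$. Hence
\begin{equation}\label{eq:hadamard}
\max_j\,\langle\eta_j,v\rangle\ge\sqrt m .
\end{equation}
Put $\ell_j(y)=\langle\eta_j,y\rangle$. Each $\ell_j$ defines a map from $\R^m/a\Z^m$ to the circle $\R/a\Z$. We now deform these maps so that the gradient of each is determined by the point and the value, through one common rule.

\begin{lemma}\label{lem:tangent}
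There are smooth functions $\Phi_1,\dots,\Phi_M\colon\R^m\to\R$ and a map $w\colon\R^m\times\R\to[-5,5]^m$, invariant under $a\Z^m\times a\Z$, with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $|\Phi_j-\ell_j|\le a$ everywhere.
\item The first and second partial derivatives of $\Phi_j$ are at most $5$ and $\mu$, respectively, in absolute value.
\item $\nabla\Phi_j(y)=w(y,\Phi_j(y))$ for all $j$ and $y$.
\item $\|w(y,r)-w(y,r')\|_\infty\le2\sqrt{\mu|r-r'|}$ for all $y,r,r'$.
\item $\|w(y,r)-w(y',r)\|_\infty\le5/m$ whenever $\|y-y'\|_\infty\le b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the normalised Fej\'er kernel
\[
F(s)=\biggl|\frac1{M+1}\sum_{q=0}^{M}e^{2\pi\mathrm i qs/a}\biggr|^2 .
\]
It has period $a$ and mean $1/(M+1)$, and it satisfies $0\le F\le1$, $F(0)=1$ and $|F'|\le2\pi M/a$. Define $g$ by $g(0)=0$ and $g'=(1+1/M)(1-F)$. Then
\[
g(s+a)=g(s)+a,\qquad g'(0)=0,\qquad 0\le g'\le1+\frac1M,\qquad |g''|\le\frac{7M}{a}.
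\]
The function $g(s)-s$ has period $a$, vanishes at $0$ and has derivative at most $1/M$. So $|g(s)-s|\le a/M$.

For a function $f\colon\R^m\to\R$, put $A_jf=\ell_j+g\circ(f-\ell_j)$. Identifying $z\in\R$ with a constant function, define
\[
\Phi_j=A_1A_2\cdots A_{j-1}\ell_j,\qquad U_z=A_1A_2\cdots A_Mz .
\]
Each operator $A_j$ changes a function by at most $a/M$. This proves (a), and it shows that $|U_z-z|\le a$.

With $g'$ and $g''$ evaluated at $f-\ell_j$, we have
\begin{align}
\nabla A_jf&=(1-g')\,\eta_j+g'\,\nabla f,\label{eq:first}\\
\nabla^2A_jf&=g''\,(\nabla f-\eta_j)(\nabla f-\eta_j)^{\mathsf T}+g'\,\nabla^2f.\label{eq:second}
\end{align}
If $\|\nabla f\|_\infty\le c_1$ with $c_1\ge1$, then~\eqref{eq:first} gives $\|\nabla A_jf\|_\infty\le(1+1/M)(c_1+1)-1$. We start with $c_1=1$ and apply at most $M$ operators, so all the gradients involved have entries at most $2e-1<5$ in absolute value. By~\eqref{eq:second}, a bound $c_2$ on the second partial derivatives is then replaced at each step by $36\cdot7M/a+(1+1/M)c_2$. Starting from $c_2=0$, we end with at most
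\[
252\,e\,\frac{M^2}{a}<\frac{2744}{2^{14}m^8}<\mu .
\]
This proves (b), together with the same bounds for every $U_z$.

For fixed $y$, the map $z\mapsto U_z(y)$ is continuous, non-decreasing and onto $\R$. If $z\le z'$, then $\Delta=U_{z'}-U_z$ is non-negative on all of $\R^m$. For every $s\in\R$ and every coordinate $l$, Taylor's theorem gives
\[
0\le\Delta(y+se_l)\le\Delta(y)+s\,\partial_l\Delta(y)+\mu s^2 .
\]
Taking the discriminant yields Glaeser's inequality $(\partial_l\Delta)^2\le4\mu\Delta$. In other words,
\[
\|\nabla U_z(y)-\nabla U_{z'}(y)\|_\infty\le2\sqrt{\mu\,|U_z(y)-U_{z'}(y)|}.
\]
We may therefore define $w(y,r)=\nabla U_z(y)$ for any $z$ with $U_z(y)=r$, and (d) holds. Each $A_j$ preserves $a\Z^m$-periodicity and commutes with adding the constant $a$. Hence $w$ has the required invariance.

For (c), fix $j$ and $y$. Choose $z$ so that $f=A_{j+1}\cdots A_Mz$ satisfies $f(y)=\ell_j(y)$. This is possible because $f(y)$ depends continuously on $z$ and differs from $z$ by at most $a$. Since $g(0)=g'(0)=0$, the functions $A_jf$ and $\ell_j$ have the same value and the same gradient at $y$. By~\eqref{eq:first}, this remains true after applying $A_1\cdots A_{j-1}$ to both. Thus $U_z(y)=\Phi_j(y)$ and $\nabla U_z(y)=\nabla\Phi_j(y)$, as required.

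For (e), put $\delta=\|y-y'\|_1\le mb$, so that $\mu\delta\le m^{-2}$. Choose $z$ with $U_z(y)=r$. Then $|U_z(y')-r|\le5\delta$, and $\nabla U_z(y')=w(y',U_z(y'))$ differs from $\nabla U_z(y)=w(y,r)$ by at most $\mu\delta$ in each entry. By (d),
\[
\|w(y,r)-w(y',r)\|_\infty\le\mu\delta+2\sqrt{5\mu\delta}\le\frac1{m^2}+\frac{2\sqrt5}{m}\le\frac5m. \qedhere
\]
\end{proof}

The next lemma turns a slowly varying field of directions into a wall system. Let $\pi\colon\Z^m\to\Z^m$ be given by $\pi(x)_l=\lceil x_l/2\rceil$.

\begin{lemma}\label{lem:realise}
Let $W_0,W_1,\ldots\colon\Z^m\to[-1,1]^m$ be invariant under $a\Z^m$. Suppose that $\|W_i(y)-W_i(y')\|_\infty\le1/m$ whenever $\|y-y'\|_\infty\le b$. Then $\Z^m$ has a wall system $(E_t)_{t\ge1}$, invariant under $2a\Z^m$, such that for every trajectory the points $y_i=\pi(x_{iL})$ satisfy
\[
\|y_{i+1}-y_i\|_\infty\le2L,\qquad\langle W_i(y_i),\,y_{i+1}-y_i\rangle\le7L .
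\]
\end{lemma}

\begin{proof}
Call an edge $\{x,x+e_l\}$ \emph{odd} or \emph{even} according to the parity of $x_l$. The map $\pi$ contracts the odd edges and sends the even edges to edges. We use the odd edges to keep every step short, and the even edges to slow down motion in the prescribed direction.

An odd edge with $x_l=2q-1$ is put into $E_t$ exactly when $q\equiv t\pmod2$. On a connected subgraph of $\Z^m-E_t$, each coordinate then stays in an interval $[2q,2q+3]$. So the image of this subgraph under $\pi$ has $\ell_\infty$-diameter at most $2$, which proves the first inequality.

For each $i\ge0$, split the times $iL+1,\dots,(i+1)L$ into $m^2$ consecutive \emph{blocks} of length $m$, numbered $s=0,\dots,m^2-1$. For block $s$, partition $\Z^m$ into the boxes
\[
z+\{0,\dots,b-1\}^m,\qquad z\in4Ls\,(1,\dots,1)+b\Z^m .
\]
The \emph{level} of a point $y$ in the box with corner $z$ is $\lfloor\langle W_i(z),y-z\rangle\rfloor$. It changes by at most one along an edge of the box. At the last time $t$ of the block, $E_t$ contains no even edge. At every other time $t$ of the block, $E_t$ contains those even edges whose image under $\pi$ lies within one box and joins levels $q$ and $q+1$ with $q\equiv t\pmod2$. No edge is closed at two consecutive times, so this is a wall system. It is invariant under $2a\Z^m$ because $a$ is even and divisible by $b$.

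Fix a trajectory and an index $i$. The paths that realise its steps at times $iL+1,\dots,(i+1)L$ are mapped by $\pi$ into the cube $Z=y_i+\{-2L,\dots,2L\}^m$. Call a block \emph{bad} if $Z$ is not contained in one of its boxes. For each coordinate $l$, the interval $((y_i)_l-2L,(y_i)_l+2L]$ contains exactly one multiple of $4L$. As $b=4Lm^2$, only one block cuts $Z$ in that coordinate. Hence at most $m$ blocks are bad.

The displacement of $\pi(x_t)$ over any block has $\ell_1$-norm at most $2m^2$. So the bad blocks contribute at most $2m^3=2L$ in total to $\langle W_i(y_i),y_{i+1}-y_i\rangle$.

In any other block, $Z$ lies in a single box, with corner $z$ say. Each of the first $m-1$ steps changes the level by at most one, so together they increase $\langle W_i(z),\pi(x_t)\rangle$ by at most $m$. The last step increases it by at most $2m$. Since $\|z-y_i\|_\infty\le b$, replacing $W_i(z)$ by $W_i(y_i)$ adds at most $2m^2/m=2m$. The block thus contributes at most $5m$, and all such blocks contribute at most $5m^3=5L$. The second inequality follows.
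\end{proof}

We now combine the last two lemmas.

\begin{proposition}\label{prop:slow}
Let $D=a\sqrt m/256$. The torus $C_{2a}^m$ has a wall system in which no trajectory satisfies $x_D=\tau(x_0)$.
\end{proposition}

\begin{proof}
Take $\Phi_j$ and $w$ from Lemma~\ref{lem:tangent}, and put
\[
r_i=40Li,\qquad W_i(y)=\tfrac15\,w(y,r_i).
\]
By Lemma~\ref{lem:tangent}(e), these maps satisfy the assumptions of Lemma~\ref{lem:realise}. The resulting wall system descends to $C_{2a}^m$. Lift a trajectory of the torus to $\Z^m$, and let $y_i=\pi(x_{iL})$.

Fix $j$, and add a multiple of $a$ to $\Phi_j$ to obtain a function $\Phi$ with $-a<\Phi(y_0)\le0$. Since $w$ has period $a$ in its last variable, we still have $\nabla\Phi(y)=w(y,\Phi(y))$. We claim that
\begin{equation}\label{eq:behind}
\Phi(y_i)\le r_i\qquad\text{for all }i\ge0 .
\end{equation}

Assume that this holds for some $i$, and put $u=y_{i+1}-y_i$, so that $\|u\|_1\le2mL$. If $\Phi(y_i)\le r_i-10mL$, then $\Phi(y_{i+1})\le r_i$ by Lemma~\ref{lem:tangent}(b). Otherwise $|\Phi(y_i)-r_i|<10mL$, and Lemma~\ref{lem:tangent}(d) gives
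\[
\|\nabla\Phi(y_i)-5W_i(y_i)\|_\infty\le2\sqrt{10\mu mL}=\frac{\sqrt{10}}{m^2}.
\]
By Taylor's theorem and Lemma~\ref{lem:realise},
\[
\Phi(y_{i+1})-\Phi(y_i)\le35L+\frac{\sqrt{10}}{m^2}\cdot2mL+\frac\mu2(2mL)^2\le40L .
\]
In both cases $\Phi(y_{i+1})\le r_{i+1}$, which proves~\eqref{eq:behind}.

The number $I=D/L$ is an integer. By~\eqref{eq:behind}, Lemma~\ref{lem:tangent}(a) and $\sqrt m\ge16$, every $j$ satisfies
\[
\langle\eta_j,\,y_I-y_0\rangle\le40D+3a\le\Bigl(\frac{40}{256}+\frac3{16}\Bigr)a\sqrt m<\frac a2\sqrt m .
\]
If the trajectory joined antipodal vertices of the torus at times $0$ and $D$, its lift would satisfy $x_D-x_0=av$, with all coordinates of $v$ odd. As $a$ is even, we would have $y_I-y_0=\frac a2v$. This contradicts~\eqref{eq:hadamard}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:superlinear}]
Suppose first that $a=2^{14}m^{10}$, where $m\ge256$ is a power of $4$. By Proposition~\ref{prop:slow} and Lemma~\ref{lem:clock}, there is $k$ with
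\[
d(C_{2a}^k)\ge\frac{a\sqrt m}{256}\ge2^{-9}a^{21/20}.
\]
Consecutive values of $a$ of this form have ratio $4^{10}$. Monotonicity therefore gives the theorem for all sufficiently large $a$, with a smaller constant. For the finitely many remaining $a\ge2$, we use $d(C_{2a})=a-1$ and decrease $c$ once more.
\end{proof}

\section{Concluding remarks}

The number of switches needed in a torus is thus not bounded by any constant multiple of the length of its longest factor. By Theorem~\ref{thm:resolved}, every colouring that violates Conjecture~\ref{conj} contains an unresolved square. In our examples the fronts have to cross one another, and most of the work goes into making these crossings harmless.

Both constructions need long cycles. They do not decide the case $a=2$, which is the conjecture of Feder and Subi, and we do not know the smallest $a$ for which Conjecture~\ref{conj} fails. We have not tried to optimise the constant $301/300$ or the exponent $21/20$. The value of $k$ produced by Lemma~\ref{lem:clock} is of tower type.

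The main remaining question is whether $\sup_k d(C_{2a}^k)$ is finite for every $a$. Theorem~\ref{thm:superlinear} shows that, if it is, it grows faster than linearly in $a$. By Lemma~\ref{lem:clock}, any upper bound must also hold, up to one step, for trajectories in arbitrary wall systems, so these seem the natural objects to study next.

\end{document}
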